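\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\large\bf Irrationality of power series with Fibonacci denominators\\[2pt]
of degree up to four via Hankel determinants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Let $F_n$ be the $n$-th Fibonacci number. We prove that $\sum_{n\geqslant1}z^n/F_n^s$ is irrational for $s\leqslant4$ at every nonzero rational point $z$ of its disc of convergence. We also obtain families of five linearly independent numbers, and an irrationality theorem for series whose term ratio is a quotient of two quadratic forms in the Fibonacci and Lucas numbers. The results hold for every binary recurrence whose dominant root is a real quadratic unit or has sufficiently small norm. The proofs use Hankel determinants that are small at both real places of a quadratic field, together with a bound for the powers of cyclotomic polynomials in their denominators.

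\section{Introduction}

Let $F_n$ and $L_n$ be the Fibonacci and Lucas numbers. In 1989 Andr\'e-Jeannin \cite{AJ} showed that $\sum_{n\geqslant1}1/F_n$ is irrational. This number is a value of the Fibonacci analogue of the polylogarithm
\begin{equation}
\sum_{n=1}^\infty\frac{z^n}{F_n^s}, \label{eq:poly}
\end{equation}
and it is natural to ask whether \eqref{eq:poly} is irrational at all nonzero rational points where it converges.

For $s=1$, this series and its relatives have been studied by Bundschuh and V\"a\"an\"anen \cite{BV}, Pr\'evost \cite{Prevost}, Matala-aho and Pr\'evost \cite{MP}, and Tachiya \cite{Tachiya}. Products of distinct terms of a recurrence in the denominator are treated in \cite{Tachiya,Bundschuh}. In all these cases the summand has only simple poles. For higher powers, Duverney, Ke.~Nishioka, Ku.~Nishioka and Shiokawa \cite{DNNS} deduced from Nesterenko's theorem \cite{Nesterenko} that \eqref{eq:poly} is transcendental when $z=1$ and $s$ is even. Their argument depends on an evaluation by quasimodular forms, which is not available for general $z$. We know of no irrationality result for \eqref{eq:poly} with $s\geqslant2$ that is valid for all rational $z$.

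Here we answer the question for $s=2,3,4$. Let $P$ and $Q\neq0$ be integers, and suppose that the roots $\alpha,\beta$ of $x^2-Px+Q$ satisfy
\begin{equation}
|\alpha|>|Q|^{300}. \label{eq:hyp}
\end{equation}
For $Q=\pm1$ this only says that $|\alpha|>1$. In all cases $0<|\beta|<1$, so $\alpha$ is a real quadratic irrational. Throughout the paper we write
\[
U_n=\frac{\alpha^n-\beta^n}{\alpha-\beta},\qquad V_n=\alpha^n+\beta^n,\qquad q=\frac{\beta}{\alpha}.
\]
The choice $(P,Q)=(1,-1)$ gives $U_n=F_n$ and $V_n=L_n$.

\begin{thm}\label{thm:1}
Let $s$ be a positive integer and $z$ a rational number with $0<|z|<|\alpha|^s$. Let $a,b$ be rational numbers with $aU_n+bV_n\neq0$ for all $n\geqslant1$. Then each of
\[
\sum_{n=1}^\infty\frac{z^n}{U_n^s}\quad(s\leqslant4),\qquad
\sum_{n=1}^\infty\frac{z^n}{V_n^s}\quad(s\leqslant3),\qquad
\sum_{n=1}^\infty\frac{z^n}{(aU_n+bV_n)^s}\quad(s\leqslant2)
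\]
is irrational.
\end{thm}

By a \emph{form} we mean a homogeneous polynomial in $\mathbb{Q}[u,v]$. Theorem \ref{thm:1} is a special case of the next result.

\begin{thm}\label{thm:2}
Let $B$ be one of the forms
\[
u^4,\qquad u^3v,\qquad u^2v^2,\qquad v^3,\qquad (au+bv)^2,
\]
with $a,b$ as above. Let $A$ be a form not divisible by $B$, and let $z$ be a rational number with $0<|z|<|\alpha|^{\deg B-\deg A}$. Then
\[
\sum_{n=1}^\infty\frac{A(U_n,V_n)}{B(U_n,V_n)}z^n
\]
is irrational.
\end{thm}

Letting $A$ run through the cubic forms, we find for example that the five numbers
\[
1,\qquad \sum_{n=1}^\infty\frac{z^n}{F_n},\qquad \sum_{n=1}^\infty\frac{L_nz^n}{F_n^2},\qquad
\sum_{n=1}^\infty\frac{L_n^2z^n}{F_n^3},\qquad \sum_{n=1}^\infty\frac{L_n^3z^n}{F_n^4}
\]
are linearly independent over $\mathbb{Q}$ for every rational $z$ with $0<|z|<(1+\sqrt5)/2$. The same holds for
\[
1,\qquad \sum_{n=1}^\infty\frac{z^n}{F_n},\qquad \sum_{n=1}^\infty\frac{z^n}{L_n},\qquad
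\sum_{n=1}^\infty\frac{L_nz^n}{F_n^2},\qquad \sum_{n=1}^\infty\frac{F_nz^n}{L_n^2}.
\]

Zudilin \cite{Zud2016} drew attention to the difficulty of proving irrationality for basic hypergeometric series with generic $q$-shifted factorials in the numerator. For our base $q$ we can allow two such factorials.

\begin{thm}\label{thm:3}
Let $g$ be a quotient of two non-proportional quadratic forms, neither of which vanishes at $(1,\alpha-\beta)$ or at any $(U_k,V_k)$ with $k\geqslant1$. Put
\[
R(x)=g\Bigl(\frac{1-qx}{\alpha-\beta},\,1+qx\Bigr),
\]
and suppose that $|R(0)|<1$. Then
\begin{equation}
\sum_{n=1}^\infty\prod_{k=1}^n g(U_k,V_k) \label{eq:hyper}
\end{equation}
is irrational, unless the equation $y(x)=1+R(x)y(qx)$ has a solution $y\in\mathbb{C}(x)$ that is finite at $0$. There is no such solution if neither $R(0)$ nor any quotient of a zero of $R$ by a pole of $R$ is an integral power of $q$.
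\end{thm}

For instance, $\sum_{n\geqslant1}z^n(L_1\cdots L_n)^2/(F_1\cdots F_n)^2$ is irrational for every rational $z$ with $0<|z|<1/5$.

The use of Hankel determinants for values of $q$-series goes back to B\'ezivin \cite{Bezivin}. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ} exploited their cyclotomic factors, and Zudilin \cite{Zud2016,Zud2017} built them from Pad\'e-type approximations. Hankel determinants whose entries are linear in the number under study also underlie Fauzan's proof that $\zeta(5)$ is irrational (see \cite{NG}). Our determinant involves the tails of the series and the expansions of the tail function at both $0$ and $\infty$. Conjugation in $\mathbb{Q}(\alpha)$ exchanges the two expansions, and this makes the determinant small at both real places.

Section 2 contains a general irrationality criterion. From it we derive Theorems \ref{thm:1} and \ref{thm:2} in Section 3, and Theorem \ref{thm:3} in Section 4. Section 5 describes the limits of the method and states two conjectures.

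\section{An irrationality criterion}

Let $\cO$ be the ring of integers of $\mathbb{Q}(\alpha)$, and let $\sigma$ be the nontrivial automorphism of this field, so that $\sigma q=1/q$. A superscript $\sigma$ on a rational function or a power series means that $\sigma$ is applied to its coefficients. We write $\Phi_d$ for the $d$-th cyclotomic polynomial and $t_+=\max(t,0)$.

Let $f$ and $g$ be quotients of forms, of degrees $e$ and $0$ respectively. We assume that at $(1,\alpha-\beta)$ and at every $(U_k,V_k)$ with $k\geqslant1$, the value of $f$ is finite and the value of $g$ is finite and nonzero. Put
\[
T(x)=f\Bigl(\frac{1-qx}{\alpha-\beta},\,1+qx\Bigr),\qquad
R(x)=\alpha^e g\Bigl(\frac{1-qx}{\alpha-\beta},\,1+qx\Bigr),\qquad \lambda=R(0),
\]
and assume that $|\lambda|<1$. By homogeneity,
\begin{equation}
T^\sigma(1/x)=(qx)^{-e}T(x),\qquad R^\sigma(1/x)=q^eR(x). \label{eq:sym}
\end{equation}
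Let $D(x)$ be the least common denominator of $R$ and $RT$, normalized by $D(0)=1$, and let $\delta=\deg D$. Then $D(q^j)\neq0$ for $j\geqslant0$, and the polynomials $DR$ and $DRT$ have degrees at most $\delta$ and $\delta+e$ respectively.

We consider the sums
\[
y_j=\sum_{n>j}f(U_n,V_n)\prod_{k=j+1}^n g(U_k,V_k),\qquad \xi=y_0,
\]
and the function
\[
G(x)=\sum_{n=0}^\infty T(q^nx)\prod_{k=0}^nR(q^kx).
\]
It is meromorphic on $\mathbb{C}$, and holomorphic at $0$ and at $q^j$ for $j\geqslant0$. It satisfies
\begin{equation}
G(x)=R(x)\bigl(T(x)+G(qx)\bigr),\qquad G(q^j)=\alpha^{-ej}y_j. \label{eq:fe}
\end{equation}

\begin{prop}\label{prop}
Suppose that $1\leqslant\delta\leqslant4$ and that $G$ is not a rational function. Suppose also that there are positive integers $d_j=O(|\alpha|^{1.22j^2})$ with $d_jy_j\in\mathbb{Z}+\mathbb{Z}\xi$ for all $j\geqslant0$. Then $\xi$ is irrational.
\end{prop}

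For the rest of this section we assume these hypotheses and suppose, for a contradiction, that $\xi$ is rational. Multiplying $d_j$ by the denominator of $\xi$, we may assume that $d_jy_j\in\mathbb{Z}$. Implied constants may depend on all the data fixed so far.

Write $G(x)=\sum_{m\geqslant0}c_mx^m$ near $0$. Denoting coefficients of polynomials by subscripts, we get from \eqref{eq:fe}
\begin{equation}
(1-\lambda q^m)c_m=(DRT)_m+\sum_{i=1}^m\bigl((DR)_iq^{m-i}-D_i\bigr)c_{m-i}. \label{eq:rec}
\end{equation}
In particular $c_m\in\mathbb{Q}(\alpha)$. Conjugation gives a second solution of the functional equation.

\begin{lem}\label{lem:H}
The series $H(x)=x^eG^\sigma(1/x)$ converges for large $|x|$ and satisfies $H(x)=R(x)(T(x)+H(qx))$.
\end{lem}
\begin{proof}
Applying $\sigma$ to the functional equation in \eqref{eq:fe} gives the formal identity
\[
G^\sigma(w)=R^\sigma(w)\bigl(T^\sigma(w)+G^\sigma(w/q)\bigr).
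\]
Together with \eqref{eq:sym}, this yields the equation for $H$.

Since $R^\sigma(0)\neq0$, the identity can be rewritten as $G^\sigma(w)=G^\sigma(qw)/R^\sigma(qw)-T^\sigma(qw)$. Hence the part $t(w)$ of $G^\sigma(w)$ of order at least $M$ satisfies
\[
t(w)=t(qw)/R^\sigma(qw)+t_0(w),
\]
where $t_0(w)=O(w^M)$ is holomorphic on a disc independent of $M$. For large $M$ this equation has only one formal solution of order at least $M$. Moreover, its right-hand side is a contraction on the bounded holomorphic functions of order at least $M$ on a small disc. Therefore $t$ converges.
\end{proof}

Let $N$ be a large integer, and set
\[
K=4N,\qquad W(x)=\prod_{j=0}^{K-1}(x-q^j).
\]
For a Laurent polynomial $p$, define
\begin{equation}
\cL(p)=\sum_{j=0}^{K-1}\frac{p(q^j)G(q^j)}{W'(q^j)}
+\Res_{x=0}\frac{pG}{W}+\Res_{x=\infty}\frac{pH}{W}. \label{eq:L}
\end{equation}
As usual, the residue at $\infty$ is minus the coefficient of $1/x$. Our determinants are
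\[
\Delta(h,\rho)=\det_{0\leqslant i,l<h}\cL(x^{i+l-\rho})\in\mathbb{Q}(\alpha),
\]
with $\Delta(0,\rho)=1$.

\begin{lem}\label{lem:conj}
Let $\rho'=2h-K+e-\rho$. Then $\sigma\Delta(h,\rho)=\pm q^{h\binom K2}\Delta(h,\rho')$.
\end{lem}
\begin{proof}
Since $y_j$ is rational, $\sigma(G(q^j))=q^{-ej}G(q^j)$. Also
\[
\sigma\bigl(W'(q^j)\bigr)=(-1)^{K-1}q^{-\binom K2-j(K-2)}W'(q^j),\qquad
W^\sigma(1/x)=(-x)^{-K}q^{-\binom K2}W(x).
\]
Apply $\sigma$ to \eqref{eq:L}, and substitute $x\mapsto1/x$ in the two residues. They are interchanged, and we obtain
\begin{equation}
\sigma\cL(x^m)=(-1)^{K-1}q^{\binom K2}\cL(x^{K-2-e-m}). \label{eq:conj}
\end{equation}
It remains to reverse the order of the rows and of the columns.
\end{proof}

\begin{lem}\label{lem:size}
If $h=5N+O(1)$ and $\rho=3N+O(1)$, then
\[
|\Delta(h,\rho)|\leqslant|q|^{26N^3/(3\delta)+O(N^2)}.
\]
\end{lem}
\begin{proof}
Let $E(x)=\prod_{k\geqslant0}D(q^kx)$. Then
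\[
E(x)G(x)=\sum_{n=0}^\infty(DRT)(q^nx)\prod_{k<n}(DR)(q^kx)\prod_{k>n}D(q^kx).
\]
For a suitable constant $C$, both $|D(x)|$ and $|(DR)(x)/\lambda|$ are at most $(1+C|x|)^\delta$. Since $|\lambda|<1$, the function $EG$ is entire and
\[
E(x)G(x)=O\Bigl((1+|x|)^{|e|}\prod_{k\geqslant0}(1+C|q^kx|)^\delta\Bigr).
\]
Choose $c>0$ such that $|E(x)|\geqslant1/2$ for $|x|\leqslant c$. The polynomial
\[
\prod_{k<m}D(q^kx)=\frac{E(x)}{E(q^mx)}
\]
has degree $\delta m$ and leading coefficient of modulus $|q|^{\delta m^2/2+O(m)}$. Let $E_m$ be its monic multiple. Then $E_mG$ is holomorphic for $|x|\leqslant c|q|^{-m}$, and
\begin{equation}
|E_m(x)G(x)|\leqslant|q|^{-\delta m^2+O(m+1)}\qquad\text{for }|x|=c|q|^{-m}. \label{eq:EG}
\end{equation}

For $0\leqslant i<h$ put
\[
m_i=\lfloor\min(i,2N)/\delta\rfloor,\qquad b_i(x)=x^{i-\delta m_i}E_{m_i}(x).
\]
As $b_i$ is monic of degree $i$, we have $\Delta(h,\rho)=\det\cL(x^{-\rho}b_ib_l)$. We claim that
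\begin{equation}
|\cL(x^{-\rho}b_ib_l)|\leqslant|q|^{(7N-i-l)m_i+O(N)}\qquad\text{for }i\geqslant l. \label{eq:entry}
\end{equation}

If $m_i$ exceeds a suitable constant, the circle $|x|=c|q|^{-m_i}$ has radius at least $2$ and lies in the domain of convergence of $H$. By the residue theorem,
\[
\cL(x^{-\rho}b_ib_l)=\frac1{2\pi\sqrt{-1}}\oint_{|x|=c|q|^{-m_i}}
\frac{b_i(x)b_l(x)\bigl(G(x)-H(x)\bigr)}{x^\rho W(x)}\,dx.
\]
On this circle $|W(x)|\geqslant(|x|/2)^K$ and $H(x)=O(|x|^e)$, and all roots of $b_i$ and $b_l$ are $O(|x|)$. Together with \eqref{eq:EG}, this gives \eqref{eq:entry}.

If $m_i$ is bounded, we integrate the part containing $G$ over a fixed cycle that surrounds $0$ and all $q^j$ with $j\geqslant0$, but no pole of $G$. We integrate the part containing $H$ over a fixed large circle. The result is at most $|q|^{O(N)}$, which again gives \eqref{eq:entry}.

For $i\geqslant l$ we have $(7N/2-l)(m_i-m_l)\geqslant0$, because $m_i=m_l$ when $l\geqslant2N$. Therefore
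\[
(7N-i-l)m_i\geqslant(7N/2-i)m_i+(7N/2-l)m_l.
\]
Each of the $h!$ terms of the determinant is thus at most $|q|^{Z+O(N^2)}$, where
\[
Z=\sum_{i<h}(7N-2i)m_i
=\frac{N^3}{\delta}\int_0^5(7-2t)\min(t,2)\,dt+O(N^2)
=\frac{26N^3}{3\delta}+O(N^2).\qedhere
\]
\end{proof}

We turn to the denominators. In the following lemma $X$ is an indeterminate.

\begin{lem}\label{lem:cyc}
Let
\[
\Theta(X)=\prod_{\substack{1\leqslant n<K\\ n\ \mathrm{odd}}}(X^n-1)^{K-n}
\prod_{\substack{1\leqslant n<K\\ n\ \mathrm{even}}}(X^{n/2}+1)^{K-n}.
\]
Then $\deg\Theta=K^3/8+O(K^2)$. For every partition of $\{0,\ldots,K-1\}$ into two sets $J$ and $J'$, the product $\prod_{j\in J,\,i\in J'}(X^j-X^i)$ divides $\Theta(X)$ in $\mathbb{Z}[X,X^{-1}]$.
\end{lem}
\begin{proof}
The degree is found by direct summation. Up to a unit, the product over $J\times J'$ is a product of cyclotomic polynomials. The exponent of $\Phi_d(X)$ is the number of pairs $(j,i)\in J\times J'$ with $i\equiv j\pmod d$.

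A residue class with $m$ elements in $\{0,\ldots,K-1\}$ contributes at most
\[
\lfloor m^2/4\rfloor=\sum_{k=1,3,5,\ldots}(m-k)_+
\]
pairs. Summing over the classes, we see that the exponent is at most $\sum_{k=1,3,5,\ldots}(K-kd)_+$. This is exactly the exponent of $\Phi_d(X)$ in $\Theta(X)$. Indeed, the product of $\Phi_d(X)$ over the divisors $d$ of $n$ with $n/d$ odd is $X^n-1$ for odd $n$, and $X^{n/2}+1$ for even $n$.
\end{proof}

\begin{lem}\label{lem:den}
Let $h=5N+O(1)$ and $\rho=3N+O(1)$, with $N$ large. There is a nonzero $\mu\in\mathbb{Q}(\alpha)$ such that $\mu\Delta(h,\rho)\in\cO$ and
\[
|\mu\cdot\sigma\mu|\leqslant|q|^{-17N^3+O(N^2)}\,|\alpha|^{52.06N^3}\,|Q|^{640N^3}.
\]
\end{lem}
\begin{proof}
Choose a positive integer $C$ such that $CD$, $CDR$ and $CDRT$ have coefficients in $\cO$. Put
\[
\Lambda_m=\prod_{0\leqslant k<m}(C-C\lambda q^k),
\]
so that $\Lambda_m=1$ for $m\leqslant0$. These numbers are nonzero because $|\lambda|<1$. By \eqref{eq:rec} and induction, $\Lambda_mc_k$ for $k<m$ is a polynomial in $q$ of degree at most $\binom m2$ with coefficients in $\cO$.

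Split the matrix of $\Delta(h,\rho)$ as $M_1+M_2$, where $M_1$ comes from the sum over $j$ in \eqref{eq:L} and $M_2$ comes from the two residues. In row $i$ of $M_2$, the residue at $0$ involves only the $c_k$ with $k<\rho-i$. By the proof of \eqref{eq:conj}, the residue at $\infty$ involves only the $\sigma c_k$ with $k<\rho'-(h-1-i)$. The expansions of $1/W$ at $0$ and $\infty$ have coefficients in $\mathbb{Z}[q,q^{-1}]$. Hence row $i$ of $M_2$, multiplied by
\[
\omega_i=\Lambda_{\rho-i}\cdot\sigma\Lambda_{\rho'-h+1+i},
\]
has entries in $\cO[q,q^{-1}]$. The exponents of $q$ occurring there have modulus at most
\[
2\binom K2+3NK+9N^2+O(N)=37N^2+O(N).
\]

Now $\det(M_1+M_2)$ is a signed sum of products of a minor of $M_1$ with the complementary minor of $M_2$. By the Cauchy--Binet formula, the minor of $M_1$ with rows $I$ and columns $I'$ equals
\[
\sum_{|J|=|I|}\det_{i\in I,\,j\in J}(q^{ij})\det_{l\in I',\,j\in J}(q^{lj})
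\prod_{j\in J}\frac{q^{-\rho j}\alpha^{-ej}y_j}{W'(q^j)}.
\]
Each of the two determinants is the Vandermonde determinant of $(q^j)_{j\in J}$ times an integer polynomial in $q$ of degree at most $h\binom K2$. The square of this Vandermonde determinant, divided by $\prod_{j\in J}W'(q^j)$, equals $\pm1/\prod_{j\in J,\,i\in J'}(q^j-q^i)$. By Lemma \ref{lem:cyc}, and since $Q/\alpha\in\cO$, we obtain
\[
Q^{|e|K^2}\,\Theta(q)\prod_{j<K}d_j\prod_{i<h}\omega_i\cdot\Delta(h,\rho)\in\cO[q,q^{-1}].
\]
The exponents of $q$ in this expression have modulus at most
\[
K^3/3+(\rho+2h)\binom K2+37N^2h+O(N^2)<311N^3
\]
for large $N$. As $Qq=\beta^2$ and $Q/q=\alpha^2$ lie in $\cO$, we may take
\[
\mu=Q^{320N^3}\,\Theta(q)\prod_{j<K}d_j\prod_{i<h}\omega_i.
\]

The norms of $q^k\pm1$ and of $C-C\lambda q^k$ are $O(|q|^{-k})$. Since $\rho'=3N+O(1)$, the norms of $\Theta(q)$ and $\prod\omega_i$ therefore have moduli at most
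\[
|q|^{-8N^3+O(N^2)}\qquad\text{and}\qquad|q|^{-9N^3+O(N^2)}
\]
respectively. Finally $\prod_{j<K}d_j^2\leqslant|\alpha|^{2.44K^3/3+O(N)}$, and $2.44\cdot64/3<52.06$.
\end{proof}

\begin{lem}\label{lem:nonzero}
For every large $N$ there is an $h$ with $5N-\delta\leqslant h\leqslant5N$ and $\Delta(h,3N)\neq0$.
\end{lem}
\begin{proof}
Let $h$ be the largest integer in $[0,5N]$ with $\Delta(h,3N)\neq0$, and suppose that $h<5N-\delta$. There is a monic polynomial $B$ of degree $h$ such that
\begin{equation}
\cL(x^{l-3N}B)=0 \label{eq:orth}
\end{equation}
for $0\leqslant l<h$. We first show that \eqref{eq:orth} holds for all $0\leqslant l<5N$. Otherwise let $k<5N$ be the first index for which it fails. Replacing the monomials $x^h,\ldots,x^k$ that index the last rows by $B,xB,\ldots,x^{k-h}B$ gives
\[
\Delta(k+1,3N)=\pm\Delta(h,3N)\,\cL(x^{k-3N}B)^{k+1-h}\neq0,
\]
contrary to the choice of $h$.

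Put $\Omega=x^{3N}W$. Let $A$ be the polynomial of degree less than $7N$ such that $F=BG-A$ vanishes at the zeros of $\Omega$, counted with multiplicity. The residues of $x^lA/\Omega$ sum to zero, so \eqref{eq:orth} becomes
\[
\Res_{x=\infty}\frac{x^l(BH-A)}{\Omega}=0\qquad(0\leqslant l<5N).
\]
Since $BH-A=O(x^{7N-1})$ at infinity for large $N$, it follows that $BH-A=O(x^{2N-1})$.

By \eqref{eq:fe}, the function
\begin{align*}
\Pi(x)&=D(x)\bigl(B(qx)F(x)-R(x)B(x)F(qx)\bigr)\\
&=B(x)B(qx)(DRT)(x)-B(qx)D(x)A(x)+B(x)(DR)(x)A(qx)
\end{align*}
is a polynomial. By Lemma \ref{lem:H}, it does not change when $F$ is replaced by $BH-A$. Hence
\[
\deg\Pi\leqslant\delta+h+2N-1<7N-1.
\]
But $\Pi$ vanishes to order at least $3N$ at $0$, and it vanishes at $1,q,\ldots,q^{4N-2}$. So $\Pi=0$, and the meromorphic function $w=F/B$ satisfies $w(x)=R(x)w(qx)$.

We have $w\neq0$, because $G$ is not rational. The order $k$ of $w$ at $0$ satisfies $\lambda q^k=1$, and is therefore negative. Thus $x^{3N}$ divides $B$, and $B$ has fewer than $2N$ other zeros. Choose $j<4N$ with $B(q^j)\neq0$. Then $w(q^j)=0$. Since $R$ is finite and nonzero at $1,q,q^2,\ldots$, we get $w(q^i)=0$ for all $i\geqslant j$. These zeros accumulate at $0$, which is impossible.
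\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop}}]
Let $\Delta=\Delta(h,3N)$, with $h$ as in Lemma \ref{lem:nonzero}. By Lemmas \ref{lem:conj} and \ref{lem:size}, and since $\delta\leqslant4$,
\[
0<|\Delta\cdot\sigma\Delta|\leqslant|q|^{(40+13/3)N^3+O(N^2)}.
\]
With $\mu$ as in Lemma \ref{lem:den}, the norm of $\mu\Delta$ is a nonzero integer. Letting $N\to\infty$, we deduce that
\[
\frac{82}{3}\log\frac1{|q|}\leqslant52.06\log|\alpha|+640\log|Q|.
\]
Now $1/|q|=\alpha^2/|Q|$. By \eqref{eq:hyp}, the left-hand side exceeds $54.5\log|\alpha|$, while the right-hand side is less than $54.2\log|\alpha|$. This contradiction shows that $\xi$ is irrational.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

We need one observation on functional equations.

\begin{lem}\label{lem:pole}
Let $\lambda\neq0$. Suppose that $T\in\mathbb{C}(x)$ has exactly one pole in a set $x_0q^{\mathbb{Z}}$ with $x_0\neq0$. Then $y(x)-\lambda y(qx)=\lambda T(x)$ has no solution $y\in\mathbb{C}(x)$.
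\end{lem}
\begin{proof}
A solution $y$ must have a pole in $x_0q^{\mathbb{Z}}$. Let $x_1$ and $x_2$ be its poles of smallest and largest modulus in this set. Then $x_1$ and $x_2/q$ are distinct poles of $y(x)-\lambda y(qx)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
We apply Proposition \ref{prop} with $f=A/B$ and $g=z$. The form $B$ does not vanish at the points $(U_k,V_k)$, nor at $(1,\alpha-\beta)$, since $\alpha-\beta$ is irrational. Here $R=\lambda=z\alpha^{\deg A-\deg B}$ is constant and $|\lambda|<1$.

As $B$ does not divide $A$, the function $T$ has a nonzero finite pole, and $1\leqslant\delta\leqslant\deg B\leqslant4$. Either this pole is the only finite one, or the finite poles are $\pm1/q$. Since $-1\notin q^{\mathbb{Z}}$, Lemma \ref{lem:pole} shows that $G$ is not rational.

It remains to bound the denominators in
\[
y_j=z^{-j}\Bigl(\xi-\sum_{n=1}^j\frac{A(U_n,V_n)}{B(U_n,V_n)}z^n\Bigr).
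\]
The number $z$ and the coefficients of $A$ and $B$ contribute a factor $|\alpha|^{O(j+1)}$. For $B=(au+bv)^2$ we may assume that $a,b\in\mathbb{Z}$ and use
\[
\prod_{n=1}^j(aU_n+bV_n)^2\leqslant|\alpha|^{j^2+O(j)}.
\]

Now let $B=u^sv^t$. For $d\geqslant2$ the number $\Psi_d=\alpha^{\varphi(d)}\Phi_d(q)$ is a nonzero integer of modulus $O(|\alpha|^{\varphi(d)})$, where $\varphi$ is Euler's function. Moreover,
\[
U_n=\prod_{d\mid n,\ d>1}\Psi_d,\qquad V_n=\prod_{d\mid2n,\ d\nmid n}\Psi_d.
\]
No index $d$ occurs in both products, and every index in the second one is even. Hence, for $n\leqslant j$, the integer $U_n^sV_n^t$ divides
\[
\prod_{\substack{1<d\leqslant j\\ d\ \mathrm{odd}}}\Psi_d^{\,s}
\prod_{\substack{d\leqslant j\\ d\ \mathrm{even}}}\Psi_d^{\max(s,t)}
\prod_{\substack{j<d\leqslant2j\\ d\ \mathrm{even}}}\Psi_d^{\,t}.
\]
The sums of $\varphi(d)$ over the odd and over the even $d\leqslant x$ are asymptotic to $2x^2/\pi^2$ and $x^2/\pi^2$ respectively. So the last product has modulus at most $|\alpha|^{\kappa j^2+o(j^2)}$, where
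\begin{equation}
\kappa=\frac{2s+\max(s,t)+3t}{\pi^2}. \label{eq:kappa}
\end{equation}
For each of $(s,t)=(4,0),(3,1),(2,2),(0,3)$ we have $\kappa=12/\pi^2<1.22$. Thus Proposition \ref{prop} applies.
\end{proof}

Theorem \ref{thm:1} follows on taking for $(A,B)$ the pairs $(u^{4-s},u^4)$, $(v^{3-s},v^3)$ and $((au+bv)^{2-s},(au+bv)^2)$.

\section{Proof of Theorem \ref{thm:3}}

We apply Proposition \ref{prop} with $f=1$, so that $e=0$ and $\xi$ is the series \eqref{eq:hyper}. The function $R$ is not constant, and it is finite and nonzero at $0$ and $\infty$. Hence $1\leqslant\delta\leqslant2$.

Write $g=A/B$, where $A$ and $B$ are quadratic forms with integer coefficients. Then
\[
y_j=\xi\prod_{k=1}^j\frac{B(U_k,V_k)}{A(U_k,V_k)}-\sum_{n=1}^j\prod_{k=n+1}^j\frac{B(U_k,V_k)}{A(U_k,V_k)},
\]
and we can take $d_j=\prod_{k=1}^j|A(U_k,V_k)|\leqslant|\alpha|^{j^2+O(j)}$. Therefore $\xi$ is irrational unless $G$ is a rational function. In the latter case $y=1+G$ is a rational solution of $y(x)=1+R(x)y(qx)$ that is finite at $0$. This proves the first assertion.

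For the second assertion, let $y$ be any such solution. Suppose first that $y$ has a finite pole $x_0$. Let $x_1$ and $x_2$ be its poles of smallest and largest modulus in $x_0q^{\mathbb{Z}}$. The equation shows that $x_1$ is a pole of $R$ and that $x_2/q$ is a zero of $R$. Their quotient is a power of $q$.

Otherwise $y$ is a polynomial. Its degree $m$ is positive, because $R$ is not constant. Comparing leading terms gives $R(\infty)q^m=1$. By \eqref{eq:sym} we have $R(\infty)=\sigma R(0)$, and so $R(0)=q^m$. This completes the proof.
\qed

\section{Concluding remarks and open problems}

Our method does not reach the fifth power. For $B=u^5$, formula \eqref{eq:kappa} gives $\kappa=15/\pi^2=1.519\ldots$, whereas the estimates of Section 2 with $Q=\pm1$ and $\delta=5$ would require $\kappa<1.25$. In particular, we have not proved that $\sum_{n\geqslant1}1/F_n^5$ is irrational. We expect that no restriction on $s$ is needed.

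\begin{conj}
Let $z$ be a rational number with $0<|z|<|\alpha|$. Then $1$ and the numbers
\[
\sum_{n=1}^\infty\frac{V_n^{s-1}}{U_n^s}z^n,\qquad s=1,2,3,\ldots,
\]
are linearly independent over $\mathbb{Q}$.
\end{conj}

Lemma \ref{lem:conj} uses the equality $\sigma\xi=\xi$. For this reason the proof excludes rational values, but not the other values in $\mathbb{Q}(\alpha)$. We believe that these cannot occur either.

\begin{conj}
Let $s$ be a positive integer and $z$ a rational number with $0<|z|<|\alpha|^s$. Then $\sum_{n\geqslant1}z^n/U_n^s$ does not belong to $\mathbb{Q}(\alpha)$.
\end{conj}

The exponent $300$ in \eqref{eq:hyp} was chosen for convenience. It comes from the crude count of the powers of $q$ in Lemma \ref{lem:den}, and it plays no role when $Q=\pm1$.

\end{document}
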